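\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\BG}{\mathrm{BG}}
\newcommand{\ch}{\operatorname{ch}_q}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lr}[1]{\langle #1\rangle}

\title[The Mullineux map and conjugation]{On the Mullineux map, conjugation of partitions and the alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

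\begin{abstract}
For an odd prime $p$, Bernal constructed a bijection from the self-conjugate partitions with no diagonal hook-length divisible by $p$ to the fixed points of the Mullineux map. We extend it to a block-preserving bijection from the Brunat--Gramain basic set to the set of all $p$-regular partitions, which turns conjugation into the Mullineux map. We prove that the resulting labelling of the simple modules of the alternating group $A_n$ respects duality and the Frobenius automorphism. This determines which of these modules are self-dual, answering a question of Murray. We also prove that for no prime $p\geq5$ can such a labelling be unitriangular for all $n$: the first alternating group without a unitriangular $p$-basic set is $A_{4p}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$, let $p$ be an odd prime and let $F$ be an algebraically closed field of characteristic $p$. The symmetric group $\Sn$ has one ordinary irreducible character $\chi_\lambda$ for each partition $\lambda$ of $n$, and one simple module $D^\mu$ over $F$ for each $p$-regular partition $\mu$ of $n$. Multiplication by the sign acts on the first labels by conjugation $\lambda\mapsto\lambda'$, and on the second by the much more complicated Mullineux map $m$ (\cite{Mul,FK}). Restriction to the alternating group $A_n$ is governed by the fixed points (\cite[2.5.7]{JK}, \cite{Fo}):
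\begin{itemize}
\item $\chi_\lambda$ stays irreducible unless $\lambda=\lambda'$, when it splits as $\chi_\lambda^++\chi_\lambda^-$;
\item $D^\mu$ stays simple unless $\mu=m(\mu)$, when it splits as $D^\mu_+\oplus D^\mu_-$.
\end{itemize}

O.~Brunat and J.-B.~Gramain \cite{BG} proved that the partitions of $n$ whose $p$-quotient has an empty middle component label a $p$-basic set of $\Sn$, which restricts to a $p$-basic set of $A_n$. Write $\B_p$ for the set of these partitions, of all sizes. It is stable under conjugation, and its self-conjugate members are the \emph{BG-partitions}: the self-conjugate partitions with no diagonal hook-length divisible by $p$. The main theorem of A.~Bernal's paper \cite{Be1} is an explicit bijection from the BG-partitions to the fixed points of $m$, the \emph{self-Mullineux} partitions. She proposed it as a step towards a labelling of all the simple modules on which the sign acts in a simple way.

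Our main result, Theorem~\ref{th:main}, strengthens her theorem in two directions. First, we extend her map to an explicit bijection $\Phi$ from $\B_p$ to the set of all $p$-regular partitions, which preserves sizes and $p$-cores and satisfies
\[
m(\Phi(\lambda))=\Phi(\lambda').
\]
Here $p$ may be replaced by any odd integer $e\geq3$, and no such labelling exists for even $e$. Second, we show that the bijection carries information on representations: for a BG-partition $\lambda$, complex conjugation and the Frobenius automorphism act in the same way on the pair $\chi_\lambda^\pm$ and on the pair $D^{\Phi(\lambda)}_\pm$. In particular, if $o(\mu)$ is the number of odd entries in the top row of the Mullineux symbol of a self-Mullineux partition $\mu$, then
\[
D^\mu_\pm\ \text{is self-dual}\iff n\equiv o(\mu)\pmod 4 .
\]
J.~Murray determined the self-dual simple modules of $A_n$ in characteristic $2$, and left the case of odd characteristic open (\cite[\S5]{Mur}).

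One would most like such a labelling to make the decomposition matrix unitriangular. This is possible for blocks of odd weight or with a core that is not self-conjugate (\cite{BGJ}), and for blocks of weight $2$ (\cite{Be2}). Brunat, Gramain and Jacon \cite{BGJ} showed that it is impossible for $A_{18}$ and $A_{19}$ when $p=3$; we know of no earlier counterexample for a larger prime. Theorem~\ref{th:tri} gives infinitely many for every $p\geq5$: the principal block of $A_{wp}$ has a unitriangular basic set if and only if $w$ is odd or $w=2$.

The self-Mullineux partitions were counted by Andrews and Olsson \cite{AO}, block by block by Bessenrodt and Olsson \cite{BO}, and for an arbitrary modulus by Hemmer \cite{He}. Another bijection with the BG-partitions follows from \cite{Bes}. Away from the fixed points, our map is a short combination of Paget's formula for $m$ in Rouquier blocks \cite{Pa} with the action of the affine Weyl group; compare \cite[\S9]{CMT}, where Paget's formula is carried to a class of partitions in other blocks. The main work lies in the results on duality and unitriangularity. The first rests on a version in characteristic $p$ of Tan's parity theorem \cite{T1}. The second uses the folding of the crystal by $m$, which was studied by Hu \cite{Hu}.

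Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:main} we construct $\Phi$ and prove its properties. Section~\ref{sec:tri} deals with unitriangularity.

\section{Preliminaries: the abacus and the Mullineux map}\label{sec:prelim}

Fix an integer $e\geq2$. A partition is \emph{$e$-regular} if no non-zero part occurs $e$ or more times, and $\Reg_e$ is the set of such partitions. A node $(i,j)$ has \emph{content} $j-i$ and \emph{residue} $j-i \bmod e$. We write $l(\lambda)$ for the number of non-zero parts of $\lambda$. A self-conjugate partition $\lambda$ is determined by its set $H(\lambda)$ of diagonal hook-lengths, which can be any finite set of positive odd integers.

We recall the abacus (\cite[2.7]{JK}). Place a bead at each integer $b_j(\lambda)=\lambda_j-j$, for $j\geq1$. For $0\leq i<e$, the beads on the \emph{runner} $i+e\Z$ define a partition $\lambda^{[i]}$, whose parts count the empty positions on the runner that precede each bead. These $e$ partitions form the \emph{quotient} of $\lambda$. Their total size is the \emph{weight} of $\lambda$, which is also the number of hook-lengths of $\lambda$ divisible by $e$. For any $N\geq l(\lambda)$ put
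\[
n_i(\lambda)=\#\{1\leq j\leq N\mid b_j(\lambda)\equiv i\}-\#\{1\leq j\leq N\mid -j\equiv i\},
\]
the congruences being modulo $e$. The vector $(n_i(\lambda))_i$ has sum zero, and knowing it is equivalent to knowing the \emph{core} of $\lambda$. The core and the quotient determine $\lambda$ and can be chosen freely. Under conjugation,
\begin{equation}\label{eq:conj}
n_{e-1-i}(\lambda')=-n_i(\lambda),\qquad (\lambda')^{[e-1-i]}=(\lambda^{[i]})'.
\end{equation}

\begin{definition}
For $0\leq c<e$, let $\B_{e,c}$ be the set of partitions $\lambda$ with $\lambda^{[c]}=\emptyset$. For $e$ odd, put $h=(e-1)/2$ and $\B_e=\B_{e,h}$, and let $\BG_e$ be the set of self-conjugate members of $\B_e$.
\end{definition}

A self-conjugate $\lambda$ has $n_h(\lambda)=0$, so it lies in $\BG_e$ exactly when runner $h$ has no bead at a non-negative position. This means that no element of $H(\lambda)$ is divisible by $e$.

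The \emph{$e$-rim} of a partition is a union of segments of its rim, read from the top right. Each segment has $e$ nodes, except that the last may be shorter if the rim runs out. The first segment starts at the end of the first row, and each later one starts at the end of the row below that in which the previous one ends. For $\mu\in\Reg_e$, put $\mu^{(0)}=\mu$ and obtain $\mu^{(i+1)}$ from $\mu^{(i)}$ by removing the $e$-rim. Let $a_i$ be the number of nodes removed and $r_i=l(\mu^{(i)})$. The columns $\binom{a_i}{r_i}$ with $a_i>0$ form the \emph{Mullineux symbol}, which determines $\mu$. The symbol of $m(\mu)$ is obtained by replacing $r_i$ with $a_i-r_i$ if $e\mid a_i$, and with $a_i-r_i+1$ otherwise (\cite{Mul}). The map $m$ preserves weights and conjugates cores.

Let $M_e$ be the set of fixed points of $m$. If $\mu\in M_e$, then $r_i=\lceil a_i/2\rceil$ and $\mu^{(1)}\in M_e$. The following description is \cite[Proposition 1]{AO}; see \cite[\S2]{He} for arbitrary $e$.

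\begin{proposition}\label{prop:AO}
Let $e$ be odd. The map $\mu\mapsto(a_0,a_1,\ldots)$ is a bijection from $M_e$ to the set of eventually zero sequences in which each term is either divisible by $2e$, or odd and not divisible by $e$, and any two consecutive terms $a,a'$ satisfy
\begin{equation}\label{eq:flat}
0<a-a'\leq2e\quad\text{if $a$ is odd},\qquad 0\leq a-a'<2e\quad\text{if $a$ is even}.
\end{equation}
\end{proposition}

The odd terms are distinct. We denote their set by $A(\mu)$, so that $o(\mu)=|A(\mu)|$.

Finally, $\Reg_e$ is the crystal of the basic representation of $\widehat{\mathfrak{sl}}_e$ (\cite{MM}). For $i\in\Z/e\Z$, list the addable and removable nodes of $\mu$ of residue $i$ from top to bottom, and repeatedly cancel an addable node immediately followed by a removable one. There remain $\varepsilon_i(\mu)$ removable and $\varphi_i(\mu)$ addable nodes. The operator $\tilde e_i$ removes the lowest of the former and $\tilde f_i$ adds the highest of the latter. With $d=\varphi_i(\mu)-\varepsilon_i(\mu)$, put $s_i\mu=\tilde f_i^{\,d}\mu$ if $d\geq0$ and $s_i\mu=\tilde e_i^{\,-d}\mu$ otherwise. We use two standard facts.
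\begin{itemize}
\item[(C1)] The $s_i$ define an action of the affine Weyl group $W$ on $\Reg_e$ (\cite[\S7]{Ka}). It preserves weights, commutes with taking cores and is transitive on cores. The stabiliser of $\emptyset$ is generated by the $s_i$ with $i\neq0$.
\item[(C2)] We have $m\tilde e_i=\tilde e_{-i}m$ (\cite{FK}; see \cite{Fa} for arbitrary $e$). Hence $\varepsilon_i(\mu)=\varepsilon_{-i}(m(\mu))$ and $ms_i=s_{-i}m$.
\end{itemize}

\section{From the Brunat--Gramain set to regular partitions}\label{sec:main}

We first construct the bijection on self-conjugate partitions, then on the others. We then state the main theorem and prove it.

\subsection{BG-symbol and diagonal hooks}

Let $\lambda$ be self-conjugate. Bernal removes from $\lambda$ the nodes of the $e$-rim on or above the diagonal, together with their mirror images, and calls the result $\lambda^{(1)*}$. Iterating this removes $a_0^*,a_1^*,\ldots$ nodes, and her \emph{BG-symbol} has the columns $\binom{a_i^*}{\lceil a_i^*/2\rceil}$. We restate the operation in terms of $H(\lambda)$. This gives her bijection for every odd $e$, together with an invariant that we need.

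Let $X$ be a finite set of positive odd integers. Put $x_1=\max(X\cup\{0\})$ and, as long as $x_j>2e$, let $x_{j+1}$ be the largest element of $X\cup\{0\}$ that is at most $x_j-2e$. This \emph{chain} stops at some $x_t<2e$. Define
\[
J(X)=\bigl(X\setminus\{x_1,\ldots,x_t\}\bigr)\sqcup\{x_1-2e,\ldots,x_{t-1}-2e\},\qquad a(X)=2e(t-1)+x_t.
\]
Thus $J$ lowers the sum of the elements by $a(X)$, and $a(X)=0$ only for $X=\emptyset$.

\begin{lemma}\label{lem:J}
For $\lambda$ self-conjugate, $H(\lambda^{(1)*})=J(H(\lambda))$.
\end{lemma}

\begin{proof}
Let $y_1>\cdots>y_k$ be the elements of $H(\lambda)$, so that row $i\leq k$ ends at content $(y_i-1)/2$. Consider a segment starting in row $i\leq k$. If $y_i>2e$, it stays strictly above the diagonal and ends in the last row $j$ with $y_j>y_i-2e$. Removing it and its mirror image replaces $y_i,\ldots,y_j$ by $y_{i+1},\ldots,y_j,y_i-2e$. If $y_i<2e$, the segment reaches the node $(k,k)$, and the removal replaces $y_i,\ldots,y_k$ by $y_{i+1},\ldots,y_k$.
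\end{proof}

\begin{lemma}\label{lem:inverse}
Let $Y$ be a finite set of positive odd integers and let $\rho\in\{0\}\cup\{1,3,\ldots,2e-1\}$. There is exactly one $X$ with $J(X)=Y$ and $a(X)\equiv\rho\pmod{2e}$. Moreover, $a=a(X)$ and $a'=a(Y)$ satisfy \eqref{eq:flat}.
\end{lemma}

\begin{proof}
If $J(X)=Y$, the definition shows that
\begin{equation}\label{eq:chain}
\text{$Y$ has no element $\geq x_1$,\quad and\quad $x_j-2e=\min\{y\in Y\mid y\geq x_{j+1}\}$ for $j<t$.}
\end{equation}
Starting from $x_t=\rho$, this determines the chain, and hence $X$. Conversely, put $z_0=\rho$ and, as long as $Y$ has an element $\geq z_j$, let $y_{j+1}$ be the least one and put $z_{j+1}=y_{j+1}+2e$. Form $X$ from $Y$ by deleting the $y_j$ and inserting the non-zero $z_j$. Then $X$ has no element above the last $z_j$ and none in any interval $(z_j,y_{j+1}]$, so its chain consists of the $z_j$. Any $z_j$ lying in $Y$ equals $y_{j+1}$, so $J(X)=Y$.

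Let $x'_1,\ldots,x'_{t'}$ be the chain of $Y$. We claim that for $j\leq\min(t,t')$,
\[
x_j-2e\leq x'_j\leq x_j,\qquad\text{with $x'_j=x_j$ only if both are $0$.}
\]
For $j=1$ this follows from \eqref{eq:chain}. Suppose it holds for some $j<\min(t,t')$. Then $x'_{j+1}\leq x'_j-2e<x_j-2e$, so \eqref{eq:chain} gives $x'_{j+1}<x_{j+1}$ or $x'_{j+1}=0$. The lower bound is trivial if $j+1=t$. Otherwise $x_{j+1}-2e$ lies in $Y$ and is at most $x_j-4e\leq x'_j-2e$, so it is at most $x'_{j+1}$. This proves the claim.

It follows that $t'\leq t$, since $x_t<2e$. Also $t'\geq t-1$, since $x_j-2e\geq x_{j+1}>2e$ for $j\leq t-2$. If $t'=t$, then $a-a'=x_t-x'_t$, which is zero if $x_t=0$ and lies strictly between $0$ and $2e$ otherwise. If $t'=t-1$, then $x_t\leq x_{t-1}-2e\leq x'_{t-1}<2e$ and $x'_{t-1}>0$. So $a-a'=2e+x_t-x'_{t-1}$ lies in $(0,2e]$, and is less than $2e$ if $x_t=0$. In both cases \eqref{eq:flat} holds.
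\end{proof}

\begin{proposition}\label{prop:beta}
Let $e$ be odd. There is a bijection $\beta\colon\BG_e\to M_e$ such that the Mullineux symbol of $\beta(\lambda)$ is the BG-symbol of $\lambda$. The sets $H(\lambda)$ and $A(\beta(\lambda))$ have the same multiset of residues modulo $2e$.
\end{proposition}

\begin{proof}
Given $a'$ and the class of $a$ modulo $2e$, exactly one $a$ satisfies \eqref{eq:flat}. By Lemma~\ref{lem:inverse} and induction on the number of non-zero terms, $X\mapsto(a(X),a(J(X)),\ldots)$ is therefore a bijection onto the eventually zero sequences that satisfy \eqref{eq:flat} and whose terms are odd or divisible by $2e$. The map $J$ preserves the multiset of residues modulo $2e$, except that it deletes the residue of $a(X)$ when $a(X)$ is odd. Now apply Lemma~\ref{lem:J} and Proposition~\ref{prop:AO}.
\end{proof}

For $e$ prime, $\beta$ is the bijection of \cite{Be1}.

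\begin{example}\label{ex:4422}
Let $e=3$ and $\lambda=(4^2,2^2)$. The successive sets of hook-lengths are $\{7,5\}$, $\{5,1\}$ and $\{1\}$. The symbol has top row $(6,5,1)$, and $\beta(\lambda)=(7,3,2)$.
\end{example}

\subsection{Reduced quotients}

Here $e\geq2$ is arbitrary. Let $\lambda\in\B_{e,c}$. Order the runners $i$ by increasing value of $i+e\,n_i(\lambda)$, and let $\lambda^0,\ldots,\lambda^{e-1}$ be the components of the quotient in this order. If runner $c$ occupies place $j$, so that $\lambda^j=\emptyset$, put
\[
Q_c(\lambda)=\bigl((\lambda^0)',\ldots,(\lambda^{j-1})',\lambda^{j+1},\ldots,\lambda^{e-1}\bigr).
\]
By \eqref{eq:conj}, conjugation reverses the order of the runners and conjugates the components. Hence $Q_{e-1-c}(\lambda')$ is $Q_c(\lambda)$ read backwards.

For $w\geq0$, let $\kappa_w$ be the core with $n_i(\kappa_w)=w(2i-e+1)$. It is self-conjugate by \eqref{eq:conj}, and the partitions with core $\kappa_w$ and weight $w$ form a Rouquier block. The $e$-regular ones are those with a quotient of the form $(\emptyset,\nu^1,\ldots,\nu^{e-1})$, and $m$ replaces this quotient by $(\emptyset,\nu^{e-1},\ldots,\nu^1)$. This is Paget's theorem (\cite[Theorem 2.1]{Pa}; see also \cite[Proposition 3.7]{T2} and \cite{Fa}).

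Let $\mu\in\Reg_e$ have core $\kappa$ and weight $w$. Choose $\pi\in W$ with $\pi\kappa=\kappa_w$, and write the quotient of $\pi\mu$ as $(\emptyset,Q(\mu))$. The result does not depend on $\pi$, because the stabiliser of $\kappa$ fixes $\mu$. Indeed, by (C1) it suffices to check this for $\kappa=\emptyset$, and then $\varepsilon_i(\mu)=\varphi_i(\mu)$ for all $i\neq0$. To find $\pi$, reduce each of $\kappa$ and $\kappa_w$ to $\emptyset$ by repeatedly applying an $s_i$ for which there is a removable node of residue $i$.

\begin{proposition}\label{prop:omega}
For $\lambda\in\B_{e,c}$ there is a unique $e$-regular partition $\Omega_c(\lambda)$ with the same core as $\lambda$ and with $Q(\Omega_c(\lambda))=Q_c(\lambda)$. The map $\Omega_c\colon\B_{e,c}\to\Reg_e$ is a size-preserving bijection, and $m(\Omega_c(\lambda))=\Omega_{e-1-c}(\lambda')$.
\end{proposition}

\begin{proof}
For a fixed core and weight $w$, both $Q_c$ and $Q$ are bijections onto the set of $(e-1)$-tuples of partitions of total size $w$. This proves all but the last assertion. Let $\pi\mapsto\pi^*$ be the automorphism of $W$ with $s_i^*=s_{-i}$. If $\pi\kappa=\kappa_w$, then (C2) gives $\pi^*\kappa'=\kappa_w$ and $\pi^*m(\mu)=m(\pi\mu)$. By Paget's theorem, $Q(m(\mu))$ is $Q(\mu)$ read backwards, and the last assertion follows.
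\end{proof}

For $e$ odd and $\lambda\in\B_e$, we now define
\[
\Phi(\lambda)=\begin{cases}\beta(\lambda)&\text{if }\lambda=\lambda',\\ \Omega_h(\lambda)&\text{if }\lambda\neq\lambda'.\end{cases}
\]
If $A$ is the set $H(\lambda)$ or $A(\mu)$ attached to a partition of $n$, we put
\[
\Delta(A)=(-1)^{(n-|A|)/2}\prod_{a\in A}a .
\]

\begin{theorem}\label{th:main}
Let $e\geq3$ be odd.
\begin{enumerate}
\item The map $\Phi\colon\B_e\to\Reg_e$ is a bijection extending $\beta$. It preserves sizes and cores, and $m(\Phi(\lambda))=\Phi(\lambda')$ for all $\lambda\in\B_e$.
\end{enumerate}
Suppose that $e=p$ is prime. Let $\lambda\in\BG_p$ have size $n\geq2$, and let $\mu=\Phi(\lambda)$.
\begin{enumerate}\setcounter{enumi}{1}
\item The following are equivalent: the modules $D^\mu_\pm$ are self-dual; the characters $\chi_\lambda^\pm$ are real; $n\equiv o(\mu)\pmod4$. Otherwise $D^\mu_+$ and $D^\mu_-$ are dual to each other.
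\item The following are equivalent: the modules $D^\mu_\pm$ are realisable over $\mathbb F_p$; $\Delta(H(\lambda))$ is a square modulo $p$; $\Delta(A(\mu))$ is a square modulo $p$. Otherwise the Frobenius twist exchanges $D^\mu_+$ and $D^\mu_-$.
\end{enumerate}
\end{theorem}

The proof occupies Section~\ref{subsec:proof}. The field of values of $\chi_\lambda^\pm$ is $\mathbb Q(\sqrt{\Delta(H(\lambda))})$, and the ordinary and Brauer characters of $\Sn$ are rational. So restriction to $A_n$ gives the following.

\begin{corollary}
The map $\Phi$ induces a bijection from the Brunat--Gramain basic set of $A_n$ to the set of irreducible Brauer characters of $A_n$ that commutes with conjugation by $\Sn$, with complex conjugation and with the Frobenius automorphism.
\end{corollary}

\begin{remark}
The hypothesis that $e$ is odd cannot be removed, whatever set replaces $\B_e$. For $e$ even, the hook $(e/2+1,1^{e/2-1})$ is fixed by $m$. The partitions with the same size and core are the hooks of size $e$, and none of them is self-conjugate. For even $e$, Proposition~\ref{prop:omega} takes the place of part (1).
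\end{remark}

\subsection{Proof of the main result}\label{subsec:proof}

Let $e$ be odd. We attach a sign to each partition and compute it in three ways: from a tableau, from the $e$-rims and from the diagonal hooks. We keep track of it in the rational Clifford algebra with generators $\gamma_i$, for $i\in\Z/e\Z$, and relations $\gamma_i^2=1$ and $\gamma_i\gamma_j=-\gamma_j\gamma_i$ for $i\neq j$. For $N\geq l(\lambda)$ put
\[
U_N(\lambda)=\gamma_{b_1(\lambda)}\cdots\gamma_{b_N(\lambda)},\qquad V_N=\gamma_{-N}\cdots\gamma_{-1},\qquad g(\lambda)=U_N(\lambda)V_N .
\]
The invertible element $g(\lambda)$ does not depend on $N$. Up to a factor depending only on the core, it is the relative sign used in \cite{T1}. For $i\neq j$, note that $\gamma_i\gamma_j$ anticommutes with $\gamma_i$ and $\gamma_j$ and commutes with the other generators.

Let $T$ be a standard tableau, and let $\mathbf i^T=(i_1,\ldots,i_n)$ be its sequence of residues. The \emph{degree} of $T$ is a sum of one term for each entry $k$. In the shape formed by the entries $1,\ldots,k$, this term is the number of addable nodes minus the number of removable nodes of residue $i_k$ in the rows above $k$.

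\begin{lemma}\label{lem:tableau}
If $T$ has shape $\lambda$, then $g(\lambda)=(-1)^{\deg T}(\gamma_{i_n}\gamma_{i_n-1})\cdots(\gamma_{i_1}\gamma_{i_1-1})$.
\end{lemma}

\begin{proof}
Let the entry $n$ lie in row $j$ and have residue $i$, and let $\nu$ be the shape of the other entries. Passing from $U_N(\nu)$ to $U_N(\lambda)$ replaces the $j$-th factor $\gamma_{i-1}$ by $\gamma_i=(\gamma_i\gamma_{i-1})\gamma_{i-1}$. Hence $g(\lambda)=(-1)^f\gamma_i\gamma_{i-1}\,g(\nu)$, where $f$ counts the rows $k<j$ with $b_k(\lambda)\equiv i$ or $i-1$. Each such row has a removable or an addable node of residue $i$, apart from pairs of consecutive rows of equal length. So $f$ has the parity of the term of $\deg T$ attached to $n$, and the lemma follows by induction.
\end{proof}

For an odd integer $a=2r-1$ not divisible by $e$, put $z_a=\gamma_{r-1}\gamma_{-r}$. This depends only on $a$ modulo $2e$, and $z_az_{-a}=1$. The elements $z_a$ commute with each other, since any two of them involve equal or disjoint pairs of generators.

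\begin{lemma}\label{lem:sign}
Let $\mu\in M_e$ and $\lambda\in\BG_e$.
\begin{enumerate}
\item[(a)] With $A=A(\mu)$, we have $g(\mu)=(-1)^{(|\mu|-|A|)/2}\prod_{a\in A}z_a$.
\item[(b)] The weight $w$ of $\lambda$ is even. With $A=H(\lambda)$, we have $g(\lambda)=(-1)^{(|\lambda|-|A|)/2+w/2}\prod_{a\in A}z_a$.
\end{enumerate}
In both cases the core is given by
\begin{equation}\label{eq:core}
n_i=\#\{a\in A\mid a\equiv2i+1 \ (\mathrm{mod}\ 2e)\}-\#\{a\in A\mid a\equiv-2i-1 \ (\mathrm{mod}\ 2e)\}.
\end{equation}
\end{lemma}

For self-Mullineux partitions, formula \eqref{eq:core} is due to Bessenrodt and Olsson \cite{BO}.

\begin{proof}
Suppose first that $a=2r-1$ is positive and not divisible by $e$, and put $t=\lceil a/e\rceil$. The reflection $b\mapsto-1-b$ shows that the number of factors of $V_r$ equal to $\gamma_{-r}$ or $\gamma_{r-1}$ is the number of integers in $[-r,r-1]$ congruent to $-r$. This number is $t$, so
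\begin{equation}\label{eq:pass}
\gamma_{-r}\gamma_{r-1}V_r=(-1)^{t+1}V_rz_a .
\end{equation}

(a) Let $\binom ar$ be the first column of the symbol of $\mu$, so that the $e$-rim has $t=\lceil a/e\rceil$ segments. Removing a segment of $s\leq e$ nodes in rows $j,\ldots,k$ replaces $b_j,\ldots,b_k$ by $b_{j+1},\ldots,b_k,b_j-s$. None of $b_{j+1},\ldots,b_k$ is congruent to $b_j$, so moving $\gamma_{b_j}$ past the corresponding generators gives the sign $(-1)^{k-j}$. The product of these signs over all segments is $(-1)^{r-t}$. We have $s=e$ except for the last segment when $e\nmid a$. In that case $b_j-s=-r$ and $b_j\equiv a-r$. Thus in all cases
\[
U_r(\mu)=(-1)^{r-t}\,U_r(\mu^{(1)})\,\gamma_{-r}\gamma_{a-r}.
\]
If $a=2r$, then $2e\mid a$, so $t$ is even and $g(\mu)=(-1)^rg(\mu^{(1)})$; the residues of the beads do not change. If $a=2r-1$, then \eqref{eq:pass} gives $g(\mu)=(-1)^{r-1}g(\mu^{(1)})z_a$, and the removal replaces one residue $r-1$ by $-r$. The sign is $(-1)^{\lfloor a/2\rfloor}$ in both cases. Since $\sum_i\lfloor a_i/2\rfloor=(|\mu|-|A|)/2$, induction gives (a) and \eqref{eq:core}.

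(b) Let $r=\lambda_1=l(\lambda)$ and $a=2r-1$, and obtain $\lambda^\circ\in\BG_e$ by deleting the first row and column of $\lambda$. This replaces $b_1=r-1,b_2,\ldots,b_r$ by $b_2,\ldots,b_r,-r$, which gives \eqref{eq:core} by induction. If $f$ of the numbers $b_2,\ldots,b_r$ are congruent to $r-1$, then
\[
U_r(\lambda)=(-1)^{r-1-f}\,U_r(\lambda^\circ)\,\gamma_{-r}\gamma_{r-1}.
\]
The interval $[-r,r-1)$ contains $t-1$ integers congruent to $r-1$, and $k=t-1-f$ of them are empty positions. So the first row of $\lambda$ has $k$ hook-lengths divisible by $e$, and so has the first column. Since $e\nmid a$, the weight of $\lambda^\circ$ is $w-2k$. By \eqref{eq:pass}, $g(\lambda)=(-1)^{r-1+k}g(\lambda^\circ)z_a$, and (b) follows by induction.
\end{proof}

Reduce the elements of $A$ modulo $2e$ and delete pairs $\{a,-a\}$ for as long as possible. By \eqref{eq:core}, the multiset $A_0$ that remains depends only on the core. Hence so does $\prod_{a\in A}z_a=\prod_{a\in A_0}z_a$.

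From now on $e=p$ is prime, and $d_{\lambda\mu}$ is the multiplicity of $D^\mu$ in the Specht module $S^\lambda$ over $F$. We use the following facts on graded characters, from \cite{BK,BKW}. The first two are collected in \cite[\S2.3]{KN}, in the convention that differs from ours by conjugating the partitions and twisting by the sign.
\begin{itemize}
\item[(G1)] The graded characters $\ch D^\mu$ are linearly independent over $\Z[q,q^{-1}]$. Each is a combination of residue sequences with coefficients in $\mathbb N[q,q^{-1}]$ that are invariant under $q\mapsto q^{-1}$.
\item[(G2)] There are $d_{\lambda\mu}(q)\in\mathbb N[q,q^{-1}]$, with $d_{\lambda\mu}(1)=d_{\lambda\mu}$ and $d_{\mu\mu}(q)=1$, such that
\[
\sum_Tq^{\deg T}\,\mathbf i^T=\sum_\mu d_{\lambda\mu}(q)\ch D^\mu ,
\]
where $T$ runs over the standard tableaux of shape $\lambda$.
\item[(G3)] The degrees of $T$ and of its transpose add up to the weight of $\lambda$ (\cite[Lemma 3.12]{BKW}). Negating all residues turns $\ch D^\mu$ into $\ch D^{m(\mu)}$, because the sign automorphism is homogeneous (\cite[\S3]{KMR}).
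\end{itemize}

\begin{proposition}\label{prop:mod4}
Let $\lambda\in\BG_p$ and $\mu\in M_p$ have size $n$. If $d_{\lambda\mu}$ is odd, then $|H(\lambda)|\equiv o(\mu)\pmod4$. Moreover, $\Delta(H(\lambda))$ and $\Delta(A(\mu))$ then have the same sign and the same Legendre symbol modulo $p$.
\end{proposition}

\begin{proof}
The partitions lie in one block, so they have the same core and the same weight $w$. Transposing the tableaux in (G2) and using (G1) and (G3), we get $d_{\lambda'm(\mu)}(q)=q^wd_{\lambda\mu}(q^{-1})$. Here $\lambda'=\lambda$ and $m(\mu)=\mu$, so the coefficients of $d_{\lambda\mu}(q)$ are symmetric about degree $w/2$. Their sum is odd, so the coefficient of $q^{w/2}$ is not zero.

Take a term $q^d\,\mathbf i$ of $\ch D^\mu$. There is no cancellation in (G2), so $\mathbf i$ is the residue sequence of a $\mu$-tableau of degree $d$ and of a $\lambda$-tableau of degree $d+w/2$. Lemma~\ref{lem:tableau} gives $g(\lambda)=(-1)^{w/2}g(\mu)$. In Lemma~\ref{lem:sign} the two products of elements $z_a$ are equal, and therefore
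\[
(-1)^{(n-|H(\lambda)|)/2}=(-1)^{(n-o(\mu))/2}.
\]
This proves the congruence and the equality of signs.

Let $A$ be either of the two sets. Each pair deleted in forming $A_0$ contributes $-a^2$ to the product modulo $p$, and contributes $2$ to $|A|$. So, up to a non-zero square modulo $p$, $\Delta(A)$ equals $(-1)^{(n-|A_0|)/2}\prod_{a\in A_0}a$. This depends only on $n$ and the core.
\end{proof}

The last step is close to the computation of the Galois action on ordinary characters in \cite{BN}.

Let $\theta_\nu^\pm$ be the Brauer character of $D^\nu_\pm$, and let a hat denote restriction to $p$-regular elements. For $\lambda$ self-conjugate, $\chi_\lambda^+-\chi_\lambda^-$ vanishes outside the two classes of cycle type $H(\lambda)$, where it takes the values $\pm\sqrt{\Delta(H(\lambda))}$ (\cite[2.5.13]{JK}). So $\hat\chi_\lambda^+\neq\hat\chi_\lambda^-$ exactly when $\lambda\in\BG_p$. Let $d^\pm_{\lambda\nu}$ be the multiplicity of $\theta_\nu^\pm$ in $\hat\chi_\lambda^+$. An odd permutation exchanges the members of each split pair and fixes the other irreducible characters, so
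\begin{equation}\label{eq:diff}
\hat\chi_\lambda^+-\hat\chi_\lambda^-=\sum_{\nu\in M_p}(d^+_{\lambda\nu}-d^-_{\lambda\nu})(\theta_\nu^+-\theta_\nu^-),\qquad d^+_{\lambda\nu}+d^-_{\lambda\nu}=d_{\lambda\nu}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition~\ref{prop:omega}, $\Omega_h$ maps $\B_e\setminus\BG_e$ bijectively onto $\Reg_e\setminus M_e$, with the properties required in (1). By Proposition~\ref{prop:beta} and \eqref{eq:core}, $\beta$ is a bijection from $\BG_e$ to $M_e$ preserving sizes and cores. This proves (1).

We next find $\xi\in\BG_p$ with $d_{\xi\mu}$ odd. The Brauer character $\theta_\mu^+$ is an integral combination of restrictions of ordinary irreducible characters. Subtracting the conjugate relation, we see that $\theta_\mu^+-\theta_\mu^-$ is an integral combination of the functions $\hat\chi_\xi^+-\hat\chi_\xi^-$ with $\xi\in\BG_p$. By \eqref{eq:diff}, some $d^+_{\xi\mu}-d^-_{\xi\mu}$ is odd, and then so is $d_{\xi\mu}$.

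Let $\tau$ be the automorphism $\zeta\mapsto\zeta^{-1}$ or $\zeta\mapsto\zeta^p$ of the field generated by the roots of unity $\zeta$ of order prime to $p$. It acts on Brauer characters as duality or as the Frobenius twist, so it permutes the irreducible ones. It fixes each $\theta_\nu^++\theta_\nu^-$, which is rational, and hence multiplies each $\theta_\nu^+-\theta_\nu^-$ by a sign. Apply $\tau$ to \eqref{eq:diff} for $\xi$ and compare the coefficients of $\theta_\mu^+-\theta_\mu^-$. We find that $\tau$ fixes $\theta_\mu^\pm$ if and only if it fixes $\sqrt{\Delta(H(\xi))}$.

By Proposition~\ref{prop:mod4}, the modules $D^\mu_\pm$ are therefore self-dual if and only if $\Delta(A(\mu))>0$, that is, $n\equiv o(\mu)\pmod4$. They are fixed by the Frobenius twist, or equivalently realisable over $\mathbb F_p$, if and only if $\Delta(A(\mu))$ is a square modulo $p$. Finally, by Proposition~\ref{prop:beta}, $\Delta(H(\lambda))$ and $\Delta(A(\mu))$ have the same sign and are congruent modulo $p$. This proves (2) and (3).
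\end{proof}

\begin{example}
Let $p=5$ and $n=11$. The BG-partitions $(6,1^5)$ and $(4,3^2,1)$ both have core $(1)$. Their images are $(6,2,1^3)$ and $(6,3,1^2)$, whose symbols have top rows $(10,1)$ and $(7,3,1)$. So $\Delta(A(\mu))$ is $-1$ and $21$ respectively. The two summands of $D^{(6,2,1^3)}$ are dual to each other, those of $D^{(6,3,1^2)}$ are self-dual, and all four are realisable over $\mathbb F_5$. In particular, the block alone does not decide self-duality.
\end{example}

\section{From labellings to unitriangular basic sets}\label{sec:tri}

A block, or a union of blocks, has a \emph{unitriangular basic set} if its irreducible Brauer characters can be numbered $\theta_1,\ldots,\theta_s$, and ordinary irreducible characters $\psi_1,\ldots,\psi_s$ can be chosen, so that each $\hat\psi_j-\theta_j$ is a combination of $\theta_1,\ldots,\theta_{j-1}$.

\begin{theorem}\label{th:tri}
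Let $p\geq5$ be prime and let $w\geq1$. The principal $p$-block of $A_{wp}$ has a unitriangular basic set if and only if $w$ is odd or $w=2$. The least $n$ for which $A_n$ has no unitriangular $p$-basic set is $4p$.
\end{theorem}

For the proof we exhibit a set of BG-partitions in which no member has a self-Mullineux composition factor of odd multiplicity that is absent from all the others. We assume $p\geq5$ until the end of the proof, and recall that $h=(p-1)/2$.

Let $K$ be the direct sum, over all $n\geq0$, of the Grothendieck groups of $F\Sn$-modules. Let $\sigma$ be multiplication by the sign, so that $\sigma[S^\lambda]=[S^{\lambda'}]$. The operators $e_i$ of $i$-restriction satisfy the Serre relations of $\widehat{\mathfrak{sl}}_p$, and $\sigma e_i=e_{-i}\sigma$. The divided power $e_i^{(r)}=e_i^r/r!$ sends $[S^\lambda]$ to the sum of the classes $[S^\nu]$ with $\nu$ obtained by deleting $r$ removable nodes of residue $i$. If $s=\varepsilon_i(\mu)$, then $e_i^{(s)}[D^\mu]=[D^{\tilde e_i^s\mu}]$ and $e_i^{(r)}[D^\mu]=0$ for $r>s$. For these facts see \cite[Chapters 9 and 11]{Kl}. Put
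\[
E_0^{(r)}=e_0^{(r)},\qquad E_i^{(r)}=e_i^{(r)}e_{-i}^{(r)}\quad(0<i<h),\qquad E_h^{(r)}=e_h^{(r)}e_{h+1}^{(2r)}e_h^{(r)}.
\]
These operators commute with $\sigma$. For $i=h$ this is the Verma relation, a consequence of the Serre relations, which says that the last product is unchanged when $h$ and $h+1$ are exchanged.

For $x\in K$ fixed by $\sigma$, let $\supp x$ be the set of $\mu\in M_p$ such that $[D^\mu]$ has an odd coefficient in $x$. This set is empty exactly when $x\in(1+\sigma)K$. Hence $\supp E_i^{(r)}x$ depends only on $\supp x$.

\begin{lemma}\label{lem:fold}
Let $0\leq i\leq h$, and let $x,y\in K$ be fixed by $\sigma$.
\begin{enumerate}
\item[(a)] Let $s\geq0$, and suppose that $\supp E_i^{(r)}x=\emptyset$ for all $r>s$. Then $\varepsilon_i(\mu)\leq s$ for all $\mu\in\supp x$. If $\mu\in M_p$ and $\varepsilon_i(\mu)=s$, then $E_i^{(s)}[D^\mu]=[D^{\mu^-}]$ for some $\mu^-\in M_p$, and $\mu\in\supp x$ if and only if $\mu^-\in\supp E_i^{(s)}x$.
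\item[(b)] Suppose that $x$ and $y$ satisfy the hypothesis of (a) for the same $s$, that $\supp E_i^{(s)}x\subseteq\supp E_i^{(s)}y$, and that $\mu\in\supp x$ has $\varepsilon_i(\mu)=s$. Then $\mu\in\supp y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu\in M_p$ and $a=\varepsilon_i(\mu)=\varepsilon_{-i}(\mu)$. Clearly $E_i^{(r)}[D^\mu]=0$ for $r>a$. We claim that each factor of $E_i^{(a)}$, applied in turn to $[D^\mu]$, is the highest divided power with a non-zero result. This is clear for $i=0$. For $0<i<h$ it holds because $i$ and $-i$ are not adjacent in the Dynkin diagram.

For $i=h$, apply $\tilde e_h$, $\tilde e_{h+1}$, $\tilde e_h$ to $\mu$ in turn, each as often as possible, say $a,b,c$ times. Let $a',b',c'$ be the corresponding numbers for $\tilde e_{h+1},\tilde e_h,\tilde e_{h+1}$. In an $\mathfrak{sl}_3$-crystal these string parameters satisfy $b'=a+c$ and $a'=\max(c,b-a)$ (\cite[\S2]{Li}). By (C2) the two triples are equal. So $c=a$ and $b=2a$, as claimed.

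Thus $E_i^{(a)}[D^\mu]$ is the class of a simple module $D^{\mu^-}$. This class is fixed by $\sigma$, and $\mu$ is recovered from $\mu^-$ and $a$ by crystal operators. Consequently, if $\varepsilon_i\leq a$ on $\supp x$, then
\[
\supp E_i^{(a)}x=\{\mu^-\mid\mu\in\supp x,\ \varepsilon_i(\mu)=a\}.
\]
If $\supp x\neq\emptyset$, taking for $a$ the maximum of $\varepsilon_i$ on $\supp x$ shows that this maximum is at most $s$. Taking $a=s$ then proves (a), and (b) follows from (a).
\end{proof}

Call an integer $u\geq0$ \emph{admissible} if $u\not\equiv h\pmod p$. Its \emph{colour} is the integer $c(u)\in\{0,\ldots,h\}$ with $u\equiv\pm c(u)\pmod p$. For admissible $u>0$, let $u^-$ be the preceding admissible integer; it is $u-2$ if $c(u)=h$ and $u-1$ otherwise. For admissible $u<v$, let $\lr{u,v}$ be the BG-partition with diagonal hook-lengths $2u+1$ and $2v+1$, and let $\lr v$ be the hook $(v+1,1^v)$. We use the same symbols for the classes of their Specht modules. Put $k_0=2$ and $k_i=1$ for $i>0$.

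\begin{lemma}\label{lem:two}
Suppose that $c(u)\neq c(v)$ and $r\geq1$. Then $E_i^{(r)}\lr{u,v}$ has empty support, except possibly in the following cases, where its value is as shown:
\[
E_i^{(r)}\lr{u,v}=\begin{cases}
\lr{u^-,v}&\text{if } i=c(u),\ u>0,\ r=k_i,\\
\lr{u,v^-}&\text{if } i=c(v),\ v^->u,\ r=k_i,\\
\lr v&\text{if } i=u=0,\ r=1.
\end{cases}
\]
\end{lemma}

\begin{proof}
The removable nodes have contents $\pm u$ and, if $v>u+1$, also $\pm v$. Since the colours differ, $E_i^{(r)}$ acts on at most one of the two diagonal hooks. The cases $0<i<h$ and $i=u=0$ are then immediate. If there are two removable nodes of residue $0$, then $e_0$ gives the sum of two conjugate Specht classes, which has empty support, and $e_0^{(2)}$ removes both nodes.

Let $i=h$, and suppose that one of the hooks has arm length congruent to $h+1$. The only removable node of residue $h$ is the end of its leg, so we may assume $r=1$. The first $e_h$ removes this node. Then $e_{h+1}^{(2)}$ removes the next node of the leg and the end of the arm, and the last $e_h$ removes the next node of the arm. The only exception is the outer hook when $v-2=u$. There the next node of the leg is not removable, and the result is zero.
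\end{proof}

\begin{lemma}\label{lem:reflect}
Let $L$ be a positive multiple of $p$, and let $j\leq p-2$ be admissible. Then $\supp\lr{0,L+j}\subseteq\supp\lr{j,L}$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $j>0$, $i=c(j)$ and $\mu\in\supp\lr{0,L+j}$.

We first show that $\varepsilon_i(\mu)>0$. Since $\mu$ is non-empty and self-Mullineux, $\varepsilon_k(\mu)>0$ for some $k\in\{0,\ldots,h\}$. By Lemmas~\ref{lem:fold} and~\ref{lem:two}, $k$ is $i$ or $0$, so we may assume $k=0$. The same lemmas show that $\varepsilon_0(\mu)=1$ and that $e_0[D^\mu]$ is the class of a composition factor of $\lr{L+j}$. This hook Specht module is simple by Peel's theorem \cite{Pe}, because $p$ does not divide $2(L+j)+1$. So $e_0[D^\mu]=\lr{L+j}$. If $2\leq j\leq p-2$, then $e_0$ and $e_j$ commute, and
\[
e_0e_j[D^\mu]=e_j\lr{L+j}\neq0 .
\]
If $j=1$, the Serre relation and $e_0^2[D^\mu]=0$ give
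\[
e_0^2e_1[D^\mu]=2e_0e_1e_0[D^\mu]=2e_0e_1\lr{L+1}\neq0 .
\]
In both cases $e_j[D^\mu]\neq0$, so $\varepsilon_i(\mu)>0$.

Now $E_i^{(1)}$ sends $\lr{0,L+j}$ to $\lr{0,L+j^-}$ and $\lr{j,L}$ to $\lr{j^-,L}$, and the higher powers give empty supports. So $\varepsilon_i(\mu)=1$, and the induction hypothesis and Lemma~\ref{lem:fold}(b) show that $\mu\in\supp\lr{j,L}$.
\end{proof}

Let $w\geq4$ be even, and write $\bar u=wp/2-1-u$. The map $u\mapsto\bar u$ reverses the order of the admissible integers in $[0,wp/2-1]$ and fixes none of them, and $c(\bar u)\neq c(u)$. Put
\[
R=\{\lr{u,\bar u}\mid u\text{ admissible},\ 0<u<\bar u\}.
\]
This set contains $\lr{1,\bar1}$. Its members are BG-partitions of $wp$, with empty core by \eqref{eq:core}.

\begin{proposition}\label{prop:cover}
If $\lambda\in R$, $\mu\in M_p$ and $d_{\lambda\mu}$ is odd, then $d_{\xi\mu}$ is odd for some $\xi\in R$ with $\xi\neq\lambda$.
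\end{proposition}

\begin{proof}
Let $\lr{u,\bar u}\in R$ with $u>1$, and put $t=u^-$ and $i=c(u)$. Since $p\geq5$ we have $t>0$, so $\lr{t,\bar t}\in R$. Also $(\bar t)^-=\bar u$ and $c(\bar t)=i$. We call $\lr{u,\bar u}$ and $\lr{t,\bar t}$ \emph{$i$-neighbours}. By Lemma~\ref{lem:two}, $E_i^{(k_i)}$ sends both to $\lr{t,\bar u}$, and every other $E_i^{(r)}$ with $r\geq1$ gives empty supports. Apply Lemma~\ref{lem:fold}(a) with $s=0$ to their sum. It shows that the supports of two $i$-neighbours contain the same partitions $\mu$ with $\varepsilon_i(\mu)>0$.

Now let $\lambda=\lr{u,\bar u}$ and $\mu$ be as in the statement, and choose $i\in\{0,\ldots,h\}$ with $\varepsilon_i(\mu)>0$. By Lemmas~\ref{lem:fold} and~\ref{lem:two}, either $i=c(u)$, or $i=c(\bar u)$ and $v=(\bar u)^-$ exceeds $u$. In the second case $\lambda$ has the $i$-neighbour $\lr{\bar v,v}$. In the first case it has an $i$-neighbour unless $u=1$. Whenever there is an $i$-neighbour, we take it as $\xi$.

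There remains the case $u=i=1$. Put $L=(w/2-1)p$, which is positive, so that $\lambda=\lr{1,L+p-2}$. Take $\xi=\lr{p-1,L}\in R$. Then
\[
E_1^{(1)}\lambda=\lr{0,L+p-2},\qquad E_1^{(1)}\xi=\lr{p-2,L},
\]
and the higher powers give empty supports. By Lemma~\ref{lem:reflect} and Lemma~\ref{lem:fold}, $\mu\in\supp\xi$.
\end{proof}

\begin{example}
For $p=5$ and $w=4$ we have $R=\{\lr{1,8},\lr{3,6},\lr{4,5}\}$. The first two are $2$-neighbours and the last two are $1$-neighbours. Lemma~\ref{lem:reflect} links the first to the last.
\end{example}

\begin{proof}[Proof of Theorem \ref{th:tri}]
A block of $A_n$ has a unitriangular basic set if its weight is $0$, if its weight is odd or its core is not self-conjugate (\cite[Theorems 12 and 38]{BGJ}), or if its weight is $2$ (\cite{Be2}). This covers every block when $n<4p$. It remains to show that the principal block of $A_{wp}$ has no such set when $w\geq4$ is even.

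Suppose that it has one, with characters $\psi_j$ and $\theta_j$ as above. For a self-Mullineux $\mu$ in the block, let $j(\mu)$ be the first index with $\theta_{j(\mu)}\in\{\theta_\mu^+,\theta_\mu^-\}$. Then $\hat\psi_{j(\mu)}$ contains one of $\theta_\mu^\pm$ once and does not contain the other. So it is not invariant under $\mathfrak S_{wp}$, and $\psi_{j(\mu)}=\chi^\pm_{\lambda(\mu)}$ for a BG-partition $\lambda(\mu)$ in the block. By \eqref{eq:diff},
\[
d_{\lambda(\mu)\mu}=1,\qquad d_{\lambda(\nu)\mu}=0\quad\text{if }j(\nu)<j(\mu).
\]
Hence $\mu\mapsto\lambda(\mu)$ is injective. By Theorem~\ref{th:main}(1) the block contains equally many BG-partitions and self-Mullineux partitions, so every member of $R$ has the form $\lambda(\mu)$. Choose $\mu$ with $\lambda(\mu)\in R$ and $j(\mu)$ as large as possible. Then $d_{\lambda(\mu)\mu}=1$, and $d_{\xi\mu}=0$ for every other $\xi\in R$. This contradicts Proposition~\ref{prop:cover}.
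\end{proof}

\begin{remark}
A weaker link with the decomposition matrix exists for every odd $p$. The rows labelled by $\B_p$ form a square matrix of determinant $\pm1$ (\cite{BG}). So, for each $n$, there is an odd number of bijections $\Psi$ from these labels to the $p$-regular partitions of $n$ with every $d_{\lambda\Psi(\lambda)}$ odd. The involution sending $\Psi$ to $\lambda\mapsto m(\Psi(\lambda'))$ therefore fixes one of them, and that one turns conjugation into $m$. We have no explicit rule for such a $\Psi$, and in general it cannot extend $\beta$. Indeed, in Example~\ref{ex:4422} we have $\varepsilon_0((7,3,2))>0$, while $(4^2,2^2)$ has no removable node of residue $0$, so the corresponding decomposition number is zero.
\end{remark}

\end{document}
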